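# Activated escape over oscillating barriers at weak damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the escape rate, prefactor included, of a sinusoidally driven Brownian particle with inertia when the friction $\gamma$ and the noise strength $\epsilon$ become small together. The potential is a general smooth, soft metastable well. The friction may lie anywhere between $\epsilon^{2-\delta}$ and $\epsilon^{\delta}$, a range that contains the Kramers turnover. The driving is dynamically weak, yet it can enhance the rate by more than any power of $1/\epsilon$. We prove that the enhancement is an explicit Gaussian average over the phases at which escaping paths cross the nonlinear resonances of the well. For $\gamma\gg\sqrt\epsilon$ the known $\sqrt\epsilon$ prefactor is recovered. For $\gamma\ll\sqrt\epsilon$ the enhancement becomes a product of Bessel functions, the instantaneous rate loses its time dependence, and the $\sqrt\epsilon$ prefactor is replaced by a log-normal one.

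## I. Introduction

Thermal escape from a periodically driven well is the simplest nonequilibrium version of Kramers' problem [1]. Its weakly damped form is realized in Josephson junctions under microwave irradiation [2]. There the force becomes resonant with the anharmonic oscillation each time the energy of the escaping particle passes certain values.

For weak noise at fixed friction, Lehmann, Reimann and Hänggi [3] obtained the time-averaged rate
$$\bar\Gamma\simeq\sqrt\epsilon\,\alpha_{\rm opt}\,e^{-\phi_{\rm opt}/\epsilon}\tag{1}$$
by summing over the well-separated time translates of one optimal path. This extended overdamped results [4] to particles with inertia. In general the optimal path has to be found numerically. Their closed solution concerns a piecewise parabolic potential, and they point out that its validity condition fails at weak damping and near resonance.

Later work joined weak to strong modulation for overdamped motion [5] and treated the exit through an unstable periodic orbit rigorously in the plane [6]. More recently, static nonequilibrium prefactors [7] and action corrections for forced systems with degenerate noise [8] have been studied. For weak damping three kinds of result are available:

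- the undriven turnover formula [9];
- the correction of second order in the driving amplitude [10];
- the reduction of the activation energy [11–13], in particular the logarithmic susceptibility with its resonances [11] and their interference [13].

The weak-driving prefactor of Ref. [14] was derived for overdamped motion. We know of no earlier formula for the full driven rate, beyond second order in the amplitude, that remains valid as the friction is lowered through the turnover.

Our objective is to prove such a formula, Eqs. (28) and (29) below. Its ingredients are quadratures along undamped orbits. It shows that the structure (1) is not uniform in the friction: it breaks down at $\gamma\sim\sqrt\epsilon$, far above the turnover at $\gamma\sim\epsilon$. In place of a saddle-point expansion we use time reversal, which turns the rate into an exponential average of work over typical relaxation paths. This identity is known [15] and has been applied to rate enhancement before [16]. The Fresnel integral for a single resonance passage is also classical [17]. Our contribution is the controlled evaluation of the average over infinitely many, partially coherent passages.

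Section II introduces the model, and Sect. III the time-reversed paths. The rate is evaluated in Sect. IV. Limiting cases and an example follow in Sect. V, and conclusions in Sect. VI.

## II. The escape problem

### A. The model

We consider a particle of unit mass,
$$\ddot x+\gamma\dot x+V'(x)=A\cos\Omega t+\sqrt{2\gamma\epsilon}\,\xi(t),\tag{2}$$
where $\xi=\dot B$ is standard white noise. The potential is smooth on $[x_a,x_b]$, with $x_a<0<x_b$. It has a minimum $V(0)=0$ with $V''(0)=\omega_0^2>0$, and a barrier top $V(x_b)=E_b<V(x_a)$ with $V'(x_b)=0$ and $V''(x_b)=-\lambda^2<0$. Elsewhere $xV'(x)>0$.

As in turnover theory [9], the particle has escaped when it first reaches $x_b$. It is also absorbed at $x_a$, which will make no difference. We write $z=(x,v)$, $H=v^2/2+V(x)$ and $\mathcal D=(x_a,x_b)\times\mathbb R$.

The undamped orbit of energy $E<E_b$ has period $T(E)$ and action $S(E)=\oint v\,dx$, with $S'=T$. We assume that the well is soft, $T'>0$ on $(0,E_b)$, and that $\Omega/\omega_0$ is not an integer. At small depth $\Delta=E_b-E$ one has the standard behavior
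$$T=\lambda^{-1}\ln(1/\Delta)+O(1),\qquad T'\asymp1/\Delta,\qquad T^{(\ell)}=O(\Delta^{-\ell}).\tag{3}$$
Each integer $n>\Omega/\omega_0$ therefore defines one resonance energy $E_n$ through $T(E_n)=T_n:=2\pi n/\Omega$. Its depth is $\Delta_n\asymp e^{-2\pi\lambda n/\Omega}$. A subscript $n$ on $S$ or $T'$ means evaluation at $E_n$.

Starting the resonant orbit at its right turning point, we define the strength of the resonance by
$$b_n=\frac A\epsilon\,M_n\sqrt{\frac{2\pi}{\gamma\Omega S_nT_n'}},\qquad M_n=-\int_0^{T_n}v(t)\sin\Omega t\,dt.\tag{4}$$
With the detuning $g_n(E)=2\pi n-\Omega T(E)$ we also introduce
$$\bar\psi_n=\frac1\gamma\int_{E_n}^{E_b}\frac{g_n}{S}\,dE,\qquad G_n=\sqrt{\frac{2\epsilon}\gamma}\int_0^{\Delta_n/\gamma}\frac{g_n}{S}(E_b-\gamma q)\,d\beta(q),\tag{5}$$
where $\beta$ is a Wiener process. The $G_n$ are centered Gaussian variables with
$$\langle G_nG_m\rangle=\frac{2\epsilon}{\gamma^2}\int_{\max(E_n,E_m)}^{E_b}\frac{g_ng_m}{S^2}\,dE.\tag{6}$$

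### B. Escape rates

At $t=0$ the particle has the Boltzmann density $\mu\propto e^{-H/\epsilon}$, normalized on $\mathcal D$. If $P(t)$ is its survival probability, the instantaneous rate is $\Gamma(t)=-\dot P/P$. Its average over $[t,t+2\pi/\Omega]$ is $\bar\Gamma$. We denote by $\Gamma_0$ the inverse mean escape time for $A=0$.

Fix $0<\delta\le1/10$. We let $\epsilon\to0$ in the range
$$\epsilon^{2-\delta}\le\gamma\le\epsilon^\delta,\qquad 0\le A\le K\epsilon\sqrt\gamma,\qquad K:=\epsilon^{-\kappa}.\tag{7}$$
The proof uses an auxiliary exponent $\eta>0$, chosen sufficiently small compared with $\delta$. Then $\kappa>0$ is chosen sufficiently small compared with $\eta$. Positive constants $c,C$ do not depend on $\epsilon,\gamma,A,\eta,\kappa$. Note that
$$\theta:=\epsilon/\sqrt\gamma\le\epsilon^{\delta/2},\qquad A\le K\theta\gamma\ll\gamma,\qquad |b_n|\le CK\sqrt{\Delta_n}.\tag{8}$$

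We use four abbreviations:

- $X\prec Y$ means $|X|\le K^CY$. This absorbs logarithms.
- $X=O_*(Y)$ means $|X|\le\epsilon^{-C\eta}Y$.
- $\mathfrak e$ stands for any quantity $\prec\epsilon^\eta$. Every $O_*(\epsilon^{c\delta})$ is of this type.
- $\mathfrak n$ stands for any quantity $O(e^{-cK^2})$, which we call negligible. It remains negligible after multiplication by $e^{CK}$.

## III. Time reversal and typical paths

### A. An exact representation

Write the probability density as $p(x,-v,t)=\mu(z)u_t(z)$. The Kramers equation becomes
$$\partial_tu=v\partial_xu+(A\cos\Omega t-V'-\gamma v)\partial_vu+\gamma\epsilon\,\partial_v^2u-\epsilon^{-1}Av\cos(\Omega t)\,u,$$
with $u=0$ for outgoing velocities on the boundary. The Feynman–Kac formula gives, for $0\le r\le t$,
$$u_t(z)=\big\langle e^{-W_r/\epsilon}\,u_{t-r}(z_r);\ \tau>r\big\rangle_z,\qquad W_r=\int_0^rf_sv_s\,ds.\tag{9}$$
Here $z_s$ starts at $z$ and obeys Eq. (2) with the reversed force $f_s=A\cos(\Omega s+\alpha)$, $\alpha=-\Omega t$. Its exit time is $\tau$, and $W$ is stopped at $\tau$. Integrating the Kramers equation over $\mathcal D$ yields
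$$-\dot P(t)=\int_0^\infty v\,\mu(x_b,v)\,u_t(x_b,-v)\,dv+(\text{the analogous flux at }x_a).\tag{10}$$

We thus need the work done on paths that fall from the barrier into the well. The path estimates in Sects. III B, IV A and IV B are uniform in $\alpha$. They also hold if $f_s$ is dropped from the equation of motion but kept in $W$.

### B. Typical paths

Put $t_1=K^4/\gamma$. Fix a strip $x_b-r_0\le x\le x_b$ in which $V''\le-\lambda^2/2$. We call a path *typical* if, up to time $t_1\wedge\tau$, it has two properties.

(i) Each of the $O(\ln\epsilon^{-1})$ stochastic integrals used below obeys, on every subinterval,
$$\Big|\int F\,dB\Big|\le K\Big(\int F^2ds\Big)^{1/2}+\epsilon^{10}.$$

(ii) It never remains in the strip for a time $K^2$.

A path with very large initial energy needs only $F=1$: it leaves $\mathcal D$ within unit time without turning, so that $|W|\le CA$. We may therefore take $H$ bounded. All integrands are then bounded by powers of $1/\epsilon$. Each integral is a time-changed Wiener process [18], so the Gaussian tail bound on a polynomially fine grid shows that (i) fails with negligible probability. Appendix A shows the same for (ii).

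Choose $E_0>0$ such that $4E_0$ lies below all resonances. Over any fixed time, a typical path follows the undamped flow up to $o(1)$. An undamped orbit with $H\ge E_0$ needs only a bounded time to cross $x=0$ or to get well inside the strip. After leaving the strip to the left, it crosses $x=0$ in a bounded time. Hence, while $H\ge E_0$, every time interval of length $CK^2$ contains a passage through $x=0$. Consequently
$$s'-s\le CK^2(1+Q),\qquad Q=Q(s,s'):=\int_s^{s'}v^2ds.\tag{11}$$

The energy obeys
$$dH=(-\gamma v^2+\gamma\epsilon+fv)\,ds+\sqrt{2\gamma\epsilon}\,v\,dB.\tag{12}$$
Using $|fv|\le\gamma v^2/4+A^2/\gamma$, property (i), and Eqs. (8) and (11), we obtain
$$H_{s'}-H_s\le-\gamma Q(s,s')/4+CK^2\epsilon.\tag{13}$$

Introduce the widths $w_\pm=\sqrt\gamma\,\epsilon^{\mp\eta}$, both much larger than $K^C(\gamma+\sqrt{\gamma\epsilon}+\epsilon)$. Typical paths have the following properties.

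(a) Once $H\le E_0$, the energy stays below $2E_0$. A path that survives until $t_1$ ends in $\mathcal B=\{H\le C_0K^2\epsilon\}$, with a constant $C_0$. Paths that start in $\mathcal B$ survive. This follows from Appendix B and from Eqs. (11) and (13), by which $E_0$ is reached within a time $CK^2/\gamma$.

(b) By Eqs. (11) and (13), all visits to an energy interval of width $w\ge w_-/2$ above $2E_0$ occur within a time span $\prec w/\gamma$.

(c) The time spent in the top layer $H\ge E_b-8w_-$ is $\prec w_-/\gamma$. For $H_0\le E_b+w_-$ this is (b). Otherwise $H$ stays above $E_b$ for a time $CK^2$, so the path cannot turn back on the right and is absorbed.

## IV. Evaluation of the escape rate for weak noise

### A. The work away from the main resonances

Call a resonance *main* if $\Delta_n\ge\epsilon^{3\eta}$. There are $O(\ln\epsilon^{-1})$ of these. Put $w_n=w_+$ for main resonances and $w_n=w_-$ for the others.

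Let $\vartheta_*$ be a smooth even cutoff with values in $[0,1]$, equal to 1 on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Define the windows $\vartheta_n=\vartheta_*((H-E_n)/w_n)$. Let $\vartheta_\infty(H)$ pass smoothly, on the scale $w_-$, from 0 at depth $8w_-$ to 1 at depth $4w_-$, and remain 1 at higher energies. Set $1-\vartheta=(1-\vartheta_\infty)\prod_n(1-\vartheta_n)$.

Let $\Phi_s$ be the undamped flow and $L=v\partial_x-V'\partial_v$ its generator. The function
$$\chi(z)=\frac{1-\vartheta(H)}{e^{i\Omega T(H)}-1}\int_0^{T(H)}e^{i\Omega s}\,v(\Phi_sz)\,ds$$
satisfies $(L+i\Omega)\chi=(1-\vartheta)v$. It is smooth at the bottom of the well because $\Omega/\omega_0$ is not an integer. If $E_n$ is the resonance nearest to $H$ and $d=|H-E_n|$, then $\chi=0$ for $d<w_n/2$, and Appendix A gives
$$|\partial_v^\ell\chi|\le C\Delta_n/d^{\ell+1},\qquad\ell=0,1,2.\tag{14}$$

Apply Itô's formula to $e^{i\Omega s}\chi(z_s)$. With Eq. (8) and property (i), this gives
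$$\frac1\epsilon\int(1-\vartheta)fv\,ds\prec\sqrt\gamma\,\Big[\sup|\chi|+\gamma\!\int\!|\partial_v\chi|\,ds+\gamma\epsilon\!\int\!|\partial_v^2\chi|\,ds+\Big(\gamma\epsilon\!\int\!|\partial_v\chi|^2ds\Big)^{1/2}+\epsilon^5\Big].$$
We sum (b) over dyadic values of $d$, and use the total time $t_1$ where $H\le2E_0$. Since $\epsilon\le w_n$, each resonance contributes $\prec\sqrt\gamma\,\Delta_n/w_n$. This is at most $C\epsilon^\eta$ for both choices of $w_n$. Only logarithmically many resonances occur on the support of $\chi$.

By (b) and (c), the top layer and the narrow windows contribute $\prec(A/\epsilon)w_-/\gamma\prec\epsilon^\eta$. On a typical path we therefore have, for all $r\le t_1$,
$$\frac{W_r}\epsilon=\sum_{n\ \rm main}\frac{W_r^{(n)}}\epsilon+\mathfrak e,\qquad W_r^{(n)}=\int_0^r\vartheta_nfv\,ds.\tag{15}$$

### B. The passage through a resonance

In the *bulk*, $E_0\le H\le E_b-\epsilon^{5\eta}$, we use the angle variable $\varphi$, with $L\varphi=2\pi/T$ and $\varphi=0$ at the right turning point. Its derivatives are $O_*(1)$ by Appendix A.

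Suppose a function $F(z)$ has derivatives $O_*(1)$ and zero time average on every orbit. Solving $L\tilde F=F$ and applying Itô's formula to $\tilde F$ gives
$$\int F(z_s)\,ds=O_*(1)\tag{16}$$
for every stretch of a typical path in the bulk.

By (b), all visits to a main window occur within a time $O_*(\gamma^{-1/2})$. On such a time interval Eq. (12) shows that $H-E_n=O_*(\sqrt\gamma)$. We apply Eq. (16) to $F=v^2-S/T$ in Eq. (12), and then integrate
$$d\varphi=[2\pi/T(H)+O_*(\gamma)]\,ds+O_*(\sqrt{\gamma\epsilon})\,dB.$$
With $\zeta=\sqrt\gamma+\sqrt\theta$ and suitable path-dependent constants $s_n,\psi_n$, we find
$$\begin{aligned}H_s-E_n&=-\gamma(S_n/T_n)(s-s_n)+O_*(\sqrt\gamma\,\zeta),\\ n\varphi_s-\Omega s&=\psi_n+\tfrac12\nu_n(s-s_n)^2+O_*(\zeta),\qquad\nu_n=\gamma\Omega S_nT_n'/T_n^2.\end{aligned}\tag{17}$$
The errors in the first line are $O_*(\gamma)$ from averaging and from freezing $S/T$, $O_*(\epsilon)$ from the driving and the Itô term, and $O_*(\gamma^{1/4}\sqrt\epsilon)$ from the noise.

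Expand $v=-\sum_{\ell\ge1}a_\ell(H)\sin\ell\varphi$, so that $a_n(E_n)=2M_n/T_n$. In $W^{(n)}$ we replace $a_\ell(H)$ by $a_\ell(E_n)$, and elsewhere $H$ and $\varphi$ by the leading terms of Eq. (17). Since $A/\epsilon\le K\sqrt\gamma$, this changes $W^{(n)}/\epsilon$ by $O_*(\zeta)$. Only the term with phase $n\varphi-\Omega s-\alpha$ has a stationary point. One integration by parts bounds the others by $O_*(\sqrt\gamma)$ in total. Thus
$$-\frac{W^{(n)}}\epsilon=\frac{AM_n}{\epsilon T_n}\int\vartheta_*\Big(\frac{\gamma S_ns}{T_nw_+}\Big)\sin\Big(\psi_n-\alpha+\frac{\nu_ns^2}2\Big)ds+O_*(\zeta).$$
The cutoff equals 1 over at least $c\epsilon^{-\eta}$ Fresnel lengths $\nu_n^{-1/2}$. A complete passage therefore gives
$$-W^{(n)}/\epsilon=b_n\cos(\psi_n-\alpha-\pi/4)+\mathfrak e.\tag{18}$$
Incomplete Fresnel integrals are uniformly bounded, so an incomplete passage gives at most $C|b_n|+\mathfrak e$ in modulus.

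It follows that $|W_r|\le CK\epsilon$ up to the first violation of (i) or (ii), whatever the starting point. Restart the path at each violation. By the strong Markov property, $m$ violations before $t_1$ have probability at most $e^{-cK^2m}$. Hence
$$\big\langle e^{4|W_r|/\epsilon}\big\rangle_z\le\sum_{m\ge0}e^{CK(m+1)-cK^2m}\le2e^{CK},\qquad r\le t_1.\tag{19}$$
By the Schwarz inequality, atypical paths contribute negligibly to averages of $e^{-W/\epsilon}$.

### C. Reduction to paths starting at the barrier

We next remove the unknown function $u$ from Eq. (10). Choose $c_1>0$ so that the negligible factors in this subsection are at most $e^{-2c_1K^2}$, and put
$$N(t)=\sup_{\mathcal B}u_t+e^{-c_1K^2}\sup_{\mathcal D}u_t.$$
Equations (9) and (19) give $\sup u_{t+r}\le e^{CK}\sup u_t$ for $r\le t_1$. Together with (a), they give $\sup u_{t+t_1}\le e^{CK}N(t)$.

A typical path starting in $\mathcal B$ meets no resonance, so $W/\epsilon=\mathfrak e$. By Appendix B, the law of $z_{t_1}$ differs from $\mu$ by $\mathfrak e$ in total variation. Since $P=\int u\,d\mu$ and $\mu(\mathcal D\setminus\mathcal B)=\mathfrak n$, we obtain
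$$u_{t+t_1}(z)=P(t)+\mathfrak e\,N(t),\qquad z\in\mathcal B.$$
Moreover, Eq. (10) gives $P(t)-P(t+t_1)\le e^{-c/\epsilon}N(t)$.

The ratio $y=N/P$ is at most $e^{CK}$ for $t\le t_1$. As long as it obeys this bound, the preceding estimates imply $y(t+t_1)\le2+\epsilon^{\eta/2}y(t)$. After at most $K$ steps we have $y\le3$, and this persists for all later times. For $t\ge K^6/\gamma$, therefore,
$$u_t=(1+\mathfrak e)P(t)\ \text{ on }\mathcal B,\qquad\sup_{\mathcal D}u_t\le e^{CK}P(t).$$

We insert this into Eqs. (9) and (10). The flux at $x_a$ and the velocities $v>K\sqrt\epsilon$ give negligible terms. For $t\ge2K^6/\gamma$ the result is
$$\frac{\Gamma(t)}{\Gamma_{\rm TST}}=(1+\mathfrak e)\,[R(v,\alpha)]+\mathfrak n,\qquad R=\big\langle e^{-W_{t_1}/\epsilon};\tau>t_1\big\rangle_{(x_b,-v)}.\tag{20}$$
Here $\Gamma_{\rm TST}=\int_0^\infty v\mu(x_b,v)\,dv$, and $[\,\cdot\,]$ denotes integration over $0<v\le K\sqrt\epsilon$ with weight $(v/\epsilon)e^{-v^2/2\epsilon}$.

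Let $\sigma$ be the first time at which $H=E_b-K^3\epsilon$. By Eqs. (11) and (13), a typical path has $\sigma\wedge\tau\prec1+\epsilon/\gamma$, and it survives until $t_1$ exactly when $\sigma<\tau$.

Let $q_0(v)$ be the probability of $\sigma<\tau$ without driving. Over a time $r$, the Girsanov density of the driven process relative to the undriven one is
$$\exp\Big[\int_0^r\frac{f\,dB}{\sqrt{2\gamma\epsilon}}-\int_0^r\frac{f^2ds}{4\gamma\epsilon}\Big],\qquad\int_0^r\frac{f^2ds}{\gamma\epsilon}\le K^2\epsilon r.\tag{21}$$
For $r\prec1+\epsilon/\gamma$ the last bound is $\prec\epsilon+\theta^2$, so the density is $1+\mathfrak e$ on typical paths. The driven probability of $\sigma<\tau$ is thus $(1+\mathfrak e)q_0+\mathfrak n$.

Appendix C shows that $[q_0]\ge\epsilon^3$. Equation (20) with $A=0$ then gives
$$\Gamma_0=(1+\mathfrak e)\,\Gamma_{\rm TST}\,[q_0].\tag{22}$$

### D. The resonance phases

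It remains to find the statistics of the $\psi_n$. Let $j(z)=S^{-1}\int v\,dx$ be the fraction of the action traversed since the right turning point, so that $Lj=v^2/S$. The function $k=j-\varphi/2\pi$ is single-valued and odd in $v$. Define
$$\Psi_n=n\varphi-\Omega s+g_n(H)\,k+\frac1\gamma\int_{E_n}^H\frac{g_n}S\,dE.$$
Expanding about $E_n$ and using Eq. (17), the quadratic terms cancel. Hence $\Psi_n=\psi_n+\mathfrak e$ throughout the window.

Along the undamped flow $\dot\Psi_n=g_nv^2/S$. This is cancelled by the friction acting on the last term of $\Psi_n$. Itô's formula leaves, in the bulk,
$$d\Psi_n=dY_n+\big\{\gamma h_n+O_*(A+\epsilon+A|g_n|/\gamma)\big\}ds+O_*(\sqrt{\gamma\epsilon})\,dB,\tag{23}$$
where
$$dY_n=\sqrt{2\epsilon/\gamma}\,(g_n/S)\,v\,dB,\qquad h_n=-v\,\partial_v(n\varphi+g_nk).$$
The function $h_n$ is odd in $v$, so Eq. (16) applies to it. We distinguish two friction ranges, which together cover (7).

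**The range $\gamma\le\epsilon^{1/2+\delta}$.** Put $\rho=\epsilon^{-\eta}(\gamma^2/\epsilon)^{1/3}$. Then $\rho/w_+=\theta^{-1/3}$ is large, while $\rho\ll\epsilon^{3\eta}$. Follow the path from its first arrival at $E_n+\rho$ to its first arrival at $E_n$. This takes a time $\prec\rho/\gamma$, during which $g_n=O_*(\rho)$. The terms other than $dY_n$ in Eq. (23) integrate to $O_*(\gamma+\theta^{1/3})$.

To compute the quadratic variation of $Y_n$, apply Itô's formula to a primitive of $g_n^2/S^2$ and use Eq. (12). This yields
$$\gamma\int\frac{g_n^2}{S^2}v^2ds=\int_{E_n}^{E_n+\rho}\frac{g_n^2}{S^2}dE+\rho^3\,O_*\big(\epsilon+\theta+\sqrt{\epsilon/\rho}\big).$$
Since $\epsilon/\rho\le\theta$, the quadratic variation is $D_n+O_*(\sqrt\theta)$, where
$$D_n=\frac{2\epsilon}{\gamma^2}\int_{E_n}^{E_n+\rho}\frac{g_n^2}{S^2}dE\ \ge\ c\epsilon^{-3\eta},\qquad D_n=O_*(1).$$

Represent $Y_n$ as a time-changed Wiener process independent of the past [18]. Outside an event of negligible probability, $\psi_n$ is then the sum of a quantity fixed by the past, an independent centered Gaussian $X$ of variance $D_n$, and an error $\mathfrak e$. For any $a$,
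$$\big\langle e^{b\cos(a+X)}\big\rangle=\sum_{\ell\in\mathbb Z}I_\ell(b)\cos(\ell a)\,e^{-\ell^2D_n/2}=I_0(b)\,[1+O(e^{-D_n/2})],\tag{24}$$
because the modified Bessel functions satisfy $|I_\ell|\le I_0$.

Restrict $W^{(n)}$ to the stretch from $E_n+\rho$ down to $E_n-2w_+$, and truncate it at $\pm CK\epsilon$. Neither step affects typical paths, on which these stretches are disjoint. By Eqs. (18) and (24), the mean of $e^{-W^{(n)}/\epsilon}$, conditional on the past at the start of the stretch, is $(1+\mathfrak e)I_0(b_n)$. We use this successively, beginning with the resonance crossed last. The resonances that are not main have $\sum|b_n|=\mathfrak e$ by Eq. (8). Hence, for every $\alpha$,
$$R=(1+\mathfrak e)\,q_0(v)\prod_nI_0(b_n)+\mathfrak n.\tag{25}$$

**The range $\gamma\ge\epsilon^{3/5}$.** Now the density (21) is $1+\mathfrak e$ on typical paths up to time $t_1$, and its fourth moment is bounded. In view of Eq. (19), we may compute $R$ with the undriven process, which does not depend on $\alpha$.

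Consider a typical path with $\sigma<\tau$. Let $r_1<r_2<\dots$ be its leftward passages through $x=0$, and let $r_J$ be the first at depth at least $\epsilon^{4\eta}$. By Eq. (13), $J\prec\epsilon^{4\eta}/\gamma$ and $Q(0,\sigma)\prec\epsilon/\gamma$. In particular $\sigma<r_1$.

Each loop lasts a time $\prec1$, and $H$ varies by $\prec\gamma$ during it. Let $E^-$ be the smallest energy on the loop and put $p(x)=\sqrt{2\max(E^--V,0)}$. Then
$$0\le v^2-|v|\,p(x)\le2(H-E^-)\prec\gamma.$$
The velocity cannot vanish where $p>0$. A loop therefore traverses this region exactly once in each direction, and $\int|v|p\,ds=S(E^-)$. Since $S'=T\prec1$ after time $\sigma$, each loop contributes 1 to $\int v^2ds/S(H)$, up to an error $\prec\gamma$.

The same argument applies to the initial piece from $x_b$ to $x=0$. That piece contributes the value of $j$ at the section, which changes by $\prec\epsilon^{4\eta}$ between $r_1$ and $r_J$. Thus
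$$\int_\sigma^{r_J}\frac{v^2}{S(H)}\,ds=j(z_{r_J})+\mathfrak e\pmod1.$$

Now apply Itô's formula to $\gamma^{-1}\int_H^{E_b}dE/S$. Its value at $\sigma$ and the Itô corrections are $\prec\epsilon/\gamma$. At time $r_J$ we obtain
$$j-\frac1\gamma\int_H^{E_b}\frac{dE}S=\sqrt{\frac{2\epsilon}\gamma}\int_\sigma^{r_J}\frac{v\,dB}S+\mathfrak e\pmod1.\tag{26}$$
By its definition, $\Psi_n$ equals $\bar\psi_n$, plus $2\pi n$ times the left side of Eq. (26), plus a term independent of $n$. From $r_J$ onward we use Eq. (23) with $A=0$, whose remainder integrates to $O_*(\gamma+\epsilon/\gamma+\sqrt\epsilon)$. Modulo $2\pi$,
$$\psi_n=\bar\psi_n+\Theta+Y_n+\mathfrak e.$$
Here $Y_n$ is integrated from $\sigma$ to the first arrival at $E_n$. The random shift $\Theta$ depends on neither $n$ nor $\alpha$. It includes the part of $Y_n$ proportional to $\Omega T$ between $\sigma$ and $r_J$, with reversed sign.

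Write $\int_\sigma^sv\,dB=\beta(Q)$ with $Q=Q(\sigma,s)$. The Wiener process $\beta$ is independent of the past at $\sigma$, and we use it in Eq. (5). Equation (12) gives $H-(E_b-\gamma Q)\prec\sqrt\epsilon$.

The function $g_n/S$ has only a logarithmic singularity at $E_b$, and its derivative is $\prec1/\Delta$. Treating depths below and above $K^C\sqrt\epsilon$ separately, the quadratic variation of $Y_n-G_n$ is $\prec\epsilon^{3/2}/\gamma^2\le\epsilon^{3/10}$. This includes the mismatch of the upper limits. Hence $Y_n=G_n+\mathfrak e$ outside an event of negligible probability.

We insert these phases into Eqs. (15) and (18). Averaging over $\alpha$ removes $\Theta$, and we find
$$\int_0^{2\pi}\frac{d\alpha}{2\pi}R=(1+\mathfrak e)\,q_0(v)\,\mathcal Z+\mathfrak n,\qquad\mathcal Z=\int_0^{2\pi}\frac{d\alpha}{2\pi}\Big\langle\prod_ne^{b_n\cos(\bar\psi_n+G_n-\alpha)}\Big\rangle.\tag{27}$$

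### E. Rate formula

Equation (27) also holds in the first range. There each main $G_n$ contains a piece of variance $D_n$, coming from the energies $(E_n,E_n+\rho)$. This piece is independent of the rest of $G_n$ and of all $G_m$ with $m>n$. Applying Eq. (24) in order of increasing $n$ gives $\mathcal Z=(1+\mathfrak e)\prod_nI_0(b_n)$, in agreement with Eq. (25).

Since $\mathcal Z\ge1$ and $[q_0]\ge\epsilon^3$, all negligible terms can be absorbed in the relative error. Equations (20), (22), (25) and (27) now give our central result.

**Theorem.** *Let $V$ and $\Omega$ be as in Sect. II A and let $0<\delta\le1/10$. There is a $\kappa>0$ such that, as $\epsilon\to0$, uniformly in the range (7) and for all $t\ge\epsilon^{-\delta}/\gamma$,*
$$\boxed{\ \bar\Gamma=\Gamma_0\,\Big\langle I_0\Big(\Big|\sum_{n>\Omega/\omega_0}b_n\,e^{i(\bar\psi_n+G_n)}\Big|\Big)\Big\rangle\,[1+O(\epsilon^\kappa)]\ }\tag{28}$$
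*with $b_n$, $\bar\psi_n$ and $G_n$ given by Eqs. (4)–(6). If in addition $\gamma\le\epsilon^{1/2+\delta}$, the instantaneous rate itself satisfies*
$$\boxed{\ \Gamma(t)=\Gamma_0\prod_{n>\Omega/\omega_0}I_0(b_n)\,[1+O(\epsilon^\kappa)].\ }\tag{29}$$

The loss of probability before $t=\epsilon^{-\delta}/\gamma$ is exponentially small, and the theorem covers all later times. The escape time is therefore asymptotically exponential, with mean $1/\bar\Gamma$.

Our proof does not use the value of the undriven rate. According to Mel'nikov and Meshkov [9], it is
$$\Gamma_0\simeq\frac{\omega_0}{2\pi}\,e^{-E_b/\epsilon}\exp\Big\{\frac1\pi\int_0^\infty\frac{\ln\big[1-e^{-(y^2+1/4)\gamma S(E_b)/\epsilon}\big]}{y^2+1/4}\,dy\Big\}.$$

## V. Explicit results

### A. Limiting cases

For $\gamma\ge\epsilon^{1/2-\delta}$, Eq. (6) gives $\langle G_n^2\rangle\le C\epsilon^{2\delta}$ for all $n$. Since $\ln I_0$ has Lipschitz constant 1 and $\sum|b_n|\le CK$, the $G_n$ may be dropped:
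$$\bar\Gamma\simeq\Gamma_0\,I_0(A\tilde\chi/\epsilon),\qquad A\tilde\chi/\epsilon:=\Big|\sum_nb_ne^{i\bar\psi_n}\Big|.$$
This is the Bessel law of Ref. [14], with a resonant logarithmic susceptibility $\tilde\chi$ as in Ref. [11]. For a large argument it takes the form (1), with $\phi_{\rm opt}=E_b-A\tilde\chi$.

For $\gamma\le\epsilon^{1/2+\delta}$ the behavior is different. Write $b_n=b\,c_n$ with $b=A/(\epsilon\sqrt\gamma)$, so that the $c_n$ depend only on $V$ and $\Omega$. Suppose that the Fourier transform of the velocity on the separatrix does not vanish at $\Omega$. Then $|M_n|$ has a positive limit, and $|c_n|\asymp e^{-\pi\lambda n/\Omega}$ for large $n$. Inserting $\ln I_0(y)=y-\frac12\ln(1+y)+O(\min(y,1))$, valid for $y\ge0$, into Eq. (29) gives, for $1\ll b\le\epsilon^{-\kappa}$,
$$\ln\frac{\bar\Gamma}{\Gamma_0}=b\sum_n|c_n|-\frac{\Omega}{4\pi\lambda}\ln^2b+O(\ln b).\tag{30}$$
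The resonances now add in modulus, without interference. The factor $b^{-1/2}$ behind the $\sqrt\epsilon$ of Eq. (1) is replaced by a log-normal factor, which decreases faster than any power of $b$.

Heuristically, a small change in the speed of ascent suffices to adjust the phase at each resonance separately. Many optimal paths then have almost the same action, and the translates of a single one no longer exhaust the rate.

Finally, expanding the enhancement factor to second order in the amplitude, the order studied in Ref. [10], gives
$$\mathcal Z=1+\frac14\sum_{n,m}b_nb_m\cos(\bar\psi_n-\bar\psi_m)\,e^{-\langle(G_n-G_m)^2\rangle/2}+O(b^4).$$
The interference terms disappear as $\epsilon/\gamma^2$ grows.

### B. The quartic well

Let $V=\frac14[(x-1)^2-1]^2$, so that $x_b=\lambda=1$ and $\omega_0=\sqrt2$. The orbits are
$$x=1-\sqrt{\frac2{2-m}}\ \mathrm{dn}\Big(\frac t{\sqrt{2-m}}\,\Big|\,m\Big),\qquad\Delta=\frac{1-m}{(2-m)^2},\qquad0<m<1.$$
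In terms of the complete elliptic integrals $\mathsf K(m),\mathsf E(m)$ and of $U=(2-m)\mathsf E-2(1-m)\mathsf K$,
$$T=2\sqrt{2-m}\,\mathsf K,\qquad S=\frac{4U}{3(2-m)^{3/2}},\qquad T'=\frac{(2-m)^{5/2}U}{m^2(1-m)}.$$
Since $S>0$, we have $T'>0$, and the theorem applies whenever $\Omega/\sqrt2$ is not an integer. The Fourier series of dn gives
$$b_n=(-1)^{n+1}\frac{A}{\epsilon\sqrt\gamma}\,\frac{\pi^{3/2}\sqrt{3\Omega}\;m\sqrt{1-m}}{U\sqrt{2-m}\,\cosh\big[\Omega\sqrt{2-m}\,\mathsf K(1-m)\big]},\tag{31}$$
where $m$ solves $\sqrt{2-m}\,\mathsf K(m)=\pi n/\Omega$. The separatrix amplitude $\sqrt2\,\pi\Omega/\cosh(\pi\Omega/2)$ never vanishes, so Eq. (30) holds at all these frequencies.

## VI. Conclusions

We have obtained the driven escape rate for general soft wells in the weakly damped, resonant regime that the explicit solution of Ref. [3] does not reach. Equation (28) holds uniformly in the friction, with a controlled relative error, and it includes enhancements as large as $\exp(c\epsilon^{-\kappa})$. The parameter $\epsilon/\gamma^2$ decides whether the resonances act coherently. When they do not, the single product (29) describes the effect of the driving on both sides of the Kramers turnover.

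The theorem concerns one degree of freedom, smooth potentials and the amplitudes (7), and we have not optimized $\kappa$. It does not cover amplitudes of order $\gamma$, at which particles can be captured into a resonance. Nor does it cover frequencies that are exact multiples of $\omega_0$, or frictions of order $\epsilon^2$ and below.

## Appendix A: Estimates near the barrier

In the coordinates $(\lambda x,v)$, the symmetric part of the linearized undamped vector field has norm
$$|\lambda^2-V''(x)|/2\lambda\le\lambda+C|x-x_b|.$$
The integral of $|x-x_b|$ over one period is bounded uniformly in the energy. Hence, within one period, the linearized flow grows by at most $Ce^{\lambda s}$ over a time $s$. The higher variational equations then give $|D^\ell\Phi_s|\le C_\ell e^{\ell\lambda s}$.

By Eq. (3), $e^{\lambda T}\asymp1/\Delta$. The integral in the definition of $\chi$ is bounded by $2(x_b-x_a)$, and its $\ell$th derivatives are $O(\Delta^{-\ell})$. Equation (3) also gives $|e^{i\Omega T}-1|\ge cd/\Delta$, with $d\le C\Delta$ and $\Delta\asymp\Delta_n$. The $\ell$th derivatives of the cutoffs are $O(d^{-\ell})$. The product rule now yields Eq. (14).

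The map from time along the orbit and energy to $z$ preserves area, and its derivatives are bounded by powers of $1/\Delta$. The same therefore holds for its inverse, and for the derivatives of $\varphi$ and $j$.

To verify (ii), fix an integer time $s_0$. Condition on all of the noise except the Gaussian increment $B_{s_0+1}-B_{s_0}$. Suppose that two values of this increment, differing by $a>0$, both keep the path in the strip. The difference $y$ of the two paths starts from rest and obeys
$$\ddot y+\gamma\dot y=F(s)\,y+\sqrt{2\gamma\epsilon}\,a\,\mathbf 1_{[s_0,s_0+1]},\qquad F\ge\lambda^2/2.$$
Hence $y\ge c\sqrt{\gamma\epsilon}\,a\,e^{c(s-s_0)}$ for $s\ge s_0+1$. Since $y\le r_0$, the increments that keep the path in the strip for a time $K^2-1$ lie in an interval of negligible length. Summing over $s_0\le t_1$ proves the claim.

## Appendix B: Relaxation at the bottom of the well

Let $y$ be the periodic solution of $\ddot y+\gamma\dot y+\omega_0^2y=f$. Since $\Omega\ne\omega_0$, we have $|y|+|\dot y|\le CA$. The variable $\tilde x=x-y$ obeys the undriven equation with the additional force
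$$F=V'(\tilde x)+\omega_0^2y-V'(\tilde x+y),\qquad|F|\le CA(|\tilde x|+A).$$

For $H\le2E_0$, the function $\mathcal H=H(\tilde x,\tilde v)+\gamma\tilde x\tilde v/2$ is comparable to $\tilde x^2+\tilde v^2$. Because $A\ll\gamma$, its Itô drift is at most $-c\gamma\mathcal H+C\gamma\epsilon$. Its noise coefficient is $O(\sqrt{\gamma\epsilon\mathcal H})$. Property (i) gives, on every subinterval,
$$\mathcal H_{s'}-\mathcal H_s\le-c\gamma\int_s^{s'}\mathcal H\,ds+C\gamma\epsilon(s'-s)+CK^2\epsilon.$$
Gronwall's lemma yields $\mathcal H_{s'}\le e^{-c\gamma(s'-s)}\mathcal H_s+CK^2\epsilon$, which proves (a). It also shows that $|z_s|\prec\sqrt\epsilon$ on typical paths starting in $\mathcal B$.

For such starting points we may replace $V$, outside a small neighborhood of 0, by a potential $\tilde V$ with $0<m_1\le\tilde V''\le m_2$. We may also switch off $F$ when $|z|$ exceeds $K^C\sqrt\epsilon$. Removing $F$ altogether then costs a relative entropy $\prec A^2t_1/\gamma\prec\theta^2$. By Pinsker's inequality, it changes the law by $\mathfrak e$ in total variation.

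We now use Theorem 1 of Ref. [19], after scaling $z$ by $\sqrt\epsilon$. For such a convex potential it states that the density relative to the Boltzmann measure approaches 1 in $L^2$ of that measure. The distance is at most $C\exp[-cm_1\gamma s/(\sqrt{m_1}+\gamma)^2]$ times its initial value, with universal constants, for initial relative densities in $H^1$.

To apply this to a point start, smear the starting point smoothly over a disk of radius $\epsilon^2$. Any two starting points in the disk can be steered together in unit time by adding a cubic polynomial to the path. This requires a force $O(\epsilon^2)$, at an entropy cost $O(\epsilon^4/\gamma\epsilon)=O(\epsilon)$. The smearing therefore changes the later law by $O(\sqrt\epsilon)$.

The smeared relative density has $L^2$ norm at most $e^{CK^2}$, so the distance at time $t_1$ is at most $e^{CK^2-cK^4}$. Undoing the shift by $(y,\dot y)$ changes the Boltzmann measure by $O(A/\sqrt\epsilon)$. Returning from $\tilde V$ to $V$ changes it by an exponentially small amount. The law of $z_{t_1}$ thus differs from $\mu$ by $\mathfrak e$.

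## Appendix C: A lower bound on the undriven flux

Put $v_0=\epsilon^{-\eta}\sqrt{\gamma\epsilon}$. The velocities $v\in[v_0,2v_0]$ have flux weight at least $c\gamma$. For $0\le x\le x_b$ the potential force points to the left, and over a time $CK^2$ the noise changes the velocity by $\prec\sqrt{\gamma\epsilon}$. A typical undriven path from $(x_b,-v)$ therefore reaches $x=0$ without turning. By then $Q=Q(0,s)$ is at least a constant $c_2>0$.

By Eq. (12),
$$H_s=E_b+v^2/2+\gamma\epsilon s+X(Q),\qquad X(q)=-\gamma q+\sqrt{2\gamma\epsilon}\,\beta(q),$$
with a Wiener process $\beta$. The event $X(c_2)\le-2\sqrt{\gamma\epsilon}$ has probability at least $c$. Afterwards $X$ never rises by $\sqrt{\gamma\epsilon}$ with probability $1-e^{-\sqrt{\gamma/\epsilon}}\ge c\sqrt\epsilon$.

For $s\prec1+\epsilon/\gamma$ we have $v^2/2+\gamma\epsilon s\ll\sqrt{\gamma\epsilon}$. On the intersection of the two events, a typical path therefore stays below $E_b$ from its first passage through $x=0$ until $\sigma$, and is not absorbed. Hence $q_0(v)\ge c\sqrt\epsilon$ for these velocities, and $[q_0]\ge c\gamma\sqrt\epsilon\ge\epsilon^3$.
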